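\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,framed,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Open Question}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\coll}{\operatorname{coll}}
\newcommand{\LS}{\textsc{ListSum}}
\newcommand{\eps}{\varepsilon}

\title{Approximating Even Set and Shortest Vector\\ Is as Hard as Solving Them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{$k$-Even Set} problem asks whether a binary linear code of length $N$ has a nonzero word of weight at most $k$. It is W[1]-hard, even to approximate, but the known ways of creating a gap from an exact instance increase $k$ at least quadratically. They leave open whether approximation admits a much smaller exponent of $N$ than exact computation.

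We give a randomized gap-creating reduction that increases $k$ by only a constant factor. Consequently, for every $1\le\gamma<2$, there is a $\gamma$-approximation running in time $f(k)N^{o(k)}$ if and only if there is an exact algorithm running in such time, and this happens if and only if $k$-XOR has one. The analogous equivalences hold over every finite field, for the Nearest Codeword Problem, and for the Shortest and Closest Vector Problems in every finite $\ell_p$ norm. A second reduction creates an arbitrarily large gap with parameter $O(k^2)$, where the hidden constant does not depend on the gap.
\end{abstract}

\section{Introduction}

In the \emph{Minimum Distance Problem} (MDP) we are given a linear code $C\subseteq\F_q^N$ and an integer $k$, and we ask whether $C$ has a nonzero word of Hamming weight at most $k$. For $q=2$ and parameter $k$ this is \emph{$k$-Even Set}. Its lattice counterpart is the \emph{Shortest Vector Problem} (SVP), which asks whether a lattice in $\Z^N$ has a nonzero vector $z$ with $\|z\|_p^p\le k$. Enumeration solves both in time $N^{O(k)}$, up to factors depending on $k$ alone or polynomial in the input size.

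Downey, Fellows, Vardy and Whittle~\cite{DFVW99} asked whether these problems are fixed-parameter tractable. Bhattacharyya et al.~\cite{BBE21} proved that both are W[1]-hard under randomized reductions, even to approximate (for SVP, when $p>1$). Bennett et al.~\cite{BCGR23} extended this to all finite fields and all finite $\ell_p$ norms, and Hirahara et al.~\cite{HLLO26} gave deterministic reductions. In the non-parameterized setting, Hair and Sahai~\cite{HS26} recently obtained NP-hardness within essentially optimal polynomial factors.

These results do not determine the exponent of $N$ needed for approximation. Lower bounds of the form $N^{\Omega(k)}$ have come from assumptions about 3-SAT. They were proved under Gap-ETH by Manurangsi~\cite{Man20} and Bennett et al.~\cite{BCGR23}, and under ETH, for the Nearest Codeword Problem and some constant factor, by Gupta, Lin and Zheng~\cite{GLZ26}. Refutations of ETH have since been announced; see the pointers in~\cite{HS26}. We neither use nor vouch for those announcements, but they are a reason to look for a different foundation.

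The weakest possible assumption is that the \emph{exact} problem needs time $N^{\Omega(k)}$. To use it, one must create a gap without losing much in the parameter. The best such reduction that we know of is due to Li, Lin and Liu~\cite{LLL24}. For the Nearest Codeword Problem, it creates a gap of $3/2-\eps$ and turns $k$ into $O(k^2\log k)$.

\begin{question}\label{q:linear}
Can a constant gap be created from an exact instance while increasing the parameter by only a constant factor?
\end{question}

Larger gaps are usually obtained by repeated products, so that the degree of the blow-up grows with the gap.

\begin{question}\label{q:large}
Can every gap be reached with a blow-up of one fixed degree?
\end{question}

\subsection{Our Results}

We answer both questions affirmatively. Throughout, algorithms and reductions are randomized. Say that a problem has \emph{sublinear exponent} if it can be solved in time $f(k)|I|^{o(k)}$ on an instance $I$, for a computable $f$. Recall that $k$-XOR asks for one vector from each of $k$ given lists of binary vectors such that the chosen vectors sum to zero. The problem $k$-SUM is the same with integers in place of vectors.

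\begin{theorem}[Informal; see Theorem~\ref{thm:linear} and Corollary~\ref{cor:equiv}]
For every $1\le\gamma<2$, the following are equivalent:
\begin{itemize}
\item approximating $k$-Even Set within a factor $\gamma$ has sublinear exponent;
\item exact $k$-Even Set has sublinear exponent;
\item $k$-XOR has sublinear exponent.
\end{itemize}
The corresponding statement holds over every finite field.
\end{theorem}

\begin{theorem}[Informal; see Theorem~\ref{thm:linear} and Corollary~\ref{cor:equiv}]
For every rational $p\ge1$ and every $1\le\gamma<2^{1/p}$, approximating $k$-SVP in the $\ell_p$ norm within a factor $\gamma$ has sublinear exponent if and only if exact $k$-SVP does. The answer is the same for all $p$, and it is negative unless both $k$-SUM and $k$-XOR have sublinear exponent.
\end{theorem}

For a gap of $2-\eps$, the reduction maps $k$ lists of size $n$ to an instance with parameter $O(k/\eps^2)$ and length $f(k)n^2$. Applying the same gadget to pairs of labels gives every gap.

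\begin{theorem}[Informal; see Theorem~\ref{thm:square}]
For every computable function $g$, there is a reduction from $k$-XOR to Even Set with parameter $K=O(k^2)$ and gap $g(K)$. The constant in $O(k^2)$ is absolute. The same holds over every finite field, and from $k$-SUM to SVP in every finite $\ell_p$ norm.
\end{theorem}

Thus, unless $k$-XOR has sublinear exponent, no approximation ratio depending only on $K$ can be achieved in time $f(K)N^{o(\sqrt K)}$. The theorem also implies W[1]-hardness for every computable ratio. Our contribution is the bound on the parameter, and we claim no priority for that qualitative statement.

We stress the limits of these results. The linear blow-up stops at gap $2$ (or $3$ for the problems below), it does not preserve the constant in the exponent, and it needs randomness. We also do not derive an $N^{\Omega(k)}$ lower bound from the hardness of Clique.

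\subsubsection{Nearest Codeword Problem and Closest Vector Problem}

In the \emph{Nearest Codeword Problem} (NCP) and the \emph{Closest Vector Problem} (CVP), the short vector is sought in a given coset of the code or lattice. All of our results hold for them as well. For binary NCP the linear blow-up reaches gap $3-\eps$, and for CVP it reaches $3^{1/p}-\eps$. Unlike~\cite{DMS03,Kho05,BBE21}, we do not pass from these problems to their homogeneous versions through locally dense codes or lattices. One construction treats all four problems.

\subsection{Organization of the paper}

Section~\ref{sec:overview} gives an overview and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:grid} constructs our gadget. Sections~\ref{sec:linear} and~\ref{sec:square} contain the two reductions, and Section~\ref{sec:consequences} derives the running time equivalences. Section~\ref{sec:open} lists open questions.

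\section{Proof Overview}\label{sec:overview}

\subsection{Tables and isolation}

We start from $k$ lists, and want to choose one vector from each so that the sum is zero. The obvious encoding has one \emph{table} of coordinates for each list, with a single $1$ in each table. It has no gap, because a few extra entries in one table may repair the sum. We want extra entries in one table to force extra entries in almost all tables.

We use $\Delta$ \emph{row} tables and $\Delta$ \emph{column} tables. The coordinates of a table are called its \emph{labels}. A label of row $i$ and a label of column $j$ each prescribe a value for the cell $(i,j)$. For each cell and each value, a linear equation requires the two tables to put the same total coefficient on that value.

Suppose that in any small set of labels of one table, most labels are \emph{isolated} at most cells, meaning that no other label of the set prescribes the same value there. An isolated label cannot be cancelled. So a row with two nonzero entries forces two nonzero entries in almost every column, and then in almost every row. This is a gap of almost $2$.

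Tables with such equations go back to~\cite{ABSS97,DKRS03}. We take the use of isolation for homogeneous problems from Hair and Sahai~\cite{HS26}, who obtain it from a lemma of Kalev and Ta-Shma~\cite{KT22}. The new difficulty here is the \emph{rate}. We need $\Delta=O(k)$ tables with labels of $O(\log n)$ bits, so the encoding may be only a constant factor longer than the solution. Yet isolation must hold for sets of up to $T$ labels, where $T$ is as large as we like in terms of $k$.

\subsection{Isolation at constant rate}

A natural choice is to let the labels be the rows and columns of a tensor product of two codes of small constant rate $\rho$. This has the right size, but linearity destroys isolation. Take $O(1/\rho)$ independent codewords such that at each position one of them vanishes. Among their subset sums, no label is isolated anywhere. We call a set with this many collisions \emph{tangled}.

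We therefore keep only a random subset of the labels of each table, and we add a free second component to the encoding so that some encoding of the solution survives. This combines the sparsification of Khot~\cite{Kho05} with the use of random subspace-evasive subcodes by Guruswami~\cite{Gur11}. The free component has only about a $\rho$ fraction of the total length of the labels. Hence, if a table has $M$ labels, we can afford to keep each with probability $M^{-\Theta(\rho)}$, and no less.

This succeeds only if the number of tangled sets of size $t$ is much smaller than $M^{\rho t}$. Our main lemma shows that, for multiplicity codes, a tangled set of size $t$ has affine dimension $O(\rho^2t)$. There are then only $M^{O(\rho^2t)}$ such sets, and the extra factor of $\rho$ is what we need. The proof uses the subspace design property of these codes, due to Guruswami and Kopparty~\cite{GK16}. That property has also been used to bound collisions in list recovery~\cite{BCDZ25}.

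\subsection{From gap two to every gap}

Let $C$ be the resulting code. As in~\cite{AK14,BGLR25}, we consider symmetric matrices whose rows lie in $C$. We add one requirement: the entry indexed by a row label and a column label must vanish unless the two labels agree on their common cell.

In a NO instance, each nonzero row of a sparse matrix of this kind has two labels in almost every table. By the added requirement, those two labels collide. Counting these collisions contradicts isolation, as long as the matrix has at most $T$ nonzero entries. Since $T$ does not affect $\Delta$, the gap is arbitrary.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.} We write $[n]=\{1,\dots,n\}$. The letter $f$ denotes computable functions, not always the same one. The coefficient ring $\K$ is a fixed finite field or $\Z$. In the latter case we also fix a rational $p\ge1$. For $z\in\K^N$, let $\|z\|_0$ be the size of its support, and put
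\[
\wt(z)=\|z\|_0\quad\text{if $\K$ is a field},\qquad \wt(z)=\|z\|_p^p\quad\text{if $\K=\Z$}.
\]
In both cases $\wt(z)\ge\|z\|_0$, with equality for $0/1$ vectors. A gap of $\gamma$ in $\wt$ is a gap of $\gamma^{1/p}$ in the $\ell_p$ norm.

\subsection{Problems}

A submodule of $\K^N$ is a linear code or a lattice. We can pass between generators and defining equations or congruences in polynomial time, by Gaussian elimination or by the Hermite and Smith normal forms~\cite{KB79}.

\begin{framed}
\noindent Homogeneous problem with gap $\gamma$ (MDP over a field, SVP over $\Z$)

\noindent\textbf{Input:} A submodule $C\subseteq\K^N$ and an integer $k$. \quad\textbf{Parameter:} $k$.

\noindent\textbf{Question:} Distinguish between the following cases.
\begin{itemize}
\item (YES) Some nonzero $z\in C$ has $\wt(z)\le k$.
\item (NO) Every nonzero $z\in C$ has $\wt(z)>\gamma k$.
\end{itemize}
\end{framed}

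The \emph{inhomogeneous problem} (NCP over a field, CVP over $\Z$) has an additional input $y\in\K^N$, and $z$ ranges over all of $y+C$. The exact problems are the case $\gamma=1$. We allow $\gamma$ to be a function of $k$.

\begin{framed}
\noindent$\LS_\K$

\noindent\textbf{Input:} A submodule $\Lambda\subseteq\K^d$ and $k$ lists $(v_{i,1},\dots,v_{i,n})$, $i\in[k]$, of vectors in $\K^d$.

\noindent\textbf{Parameter:} $k$.

\noindent\textbf{Question:} Is there $x\in[n]^k$ with $\sum_{i}v_{i,x_i}\in\Lambda$?
\end{framed}

Over a field we may pass to the quotient and assume $\Lambda=0$, so $\LS_{\F_2}$ is $k$-XOR. The problem $\LS_\Z$ contains both $k$-SUM (take $d=1$ and $\Lambda=0$) and $k$-XOR (take $\Lambda=2\Z^d$).

A \emph{randomized FPT reduction} runs in time $f(k)|I|^{O(1)}$. It maps each YES instance to a YES instance, and each NO instance to a NO instance, with probability at least $0.99$.

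\subsection{Multiplicity codes}

The following lemma is the Wronskian bound of~\cite{GK16}, applied to tuples of polynomials. We include its proof.

\begin{lemma}\label{lem:design}
Let $k,s,h,\Delta$ be positive integers and let $Q>\max(ks,\Delta)$ be prime. Let $V$ be the space of $h$-tuples of polynomials in $\F_Q[Y]$ of degree less than $ks$. For $e\in[\Delta]$, let $\pi_e$ reduce every component modulo $(Y-e)^s$. Then every subspace $U\subseteq V$ with $\dim U\le s/2$ satisfies
\[
\sum_{e\in[\Delta]}\dim(U\cap\ker\pi_e)\le 2k\dim U.
\]
\end{lemma}

\begin{proof}
First let $h=1$ and $\kappa=\dim U\ge1$. Up to a nonzero scalar, the Wronskian of a basis of $U$ does not depend on the basis. For a basis with distinct degrees, its leading coefficient is a nonzero multiple of the Vandermonde determinant of those degrees. The degrees are less than $Q$, so the Wronskian is nonzero. Its degree is at most $\kappa ks$.

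Put $d_e=\dim(U\cap\ker\pi_e)$. Choosing a basis with $d_e$ members divisible by $(Y-e)^s$ shows that the Wronskian vanishes at $e$ to order at least $d_e(s-\kappa+1)\ge d_es/2$. Hence $\sum_e d_e\le2k\kappa$.

For general $h$, let $U_a$ consist of the $a$-th components of those members of $U$ whose first $a-1$ components vanish. Then $\dim U=\sum_a\dim U_a$ and $(U\cap\ker\pi_e)_a\subseteq U_a\cap\ker\pi_e$. Apply the case $h=1$ to each $U_a$ and add.
\end{proof}

\section{Isolating Grids}\label{sec:grid}

\begin{definition}
A \emph{grid of order $\Delta$} has $2\Delta$ \emph{tables}, namely rows $r_1,\dots,r_\Delta$ and columns $c_1,\dots,c_\Delta$. Each table $u$ has a finite set $\cA_u$ of \emph{labels}. For all $i,j\in[\Delta]$ there are a set $E_{ij}$ and maps
\[
\pi_j:\cA_{r_i}\to E_{ij},\qquad \pi_i:\cA_{c_j}\to E_{ij},
\]
where the table is understood from the argument. Labels $a\in\cA_{r_i}$ and $b\in\cA_{c_j}$ \emph{agree} if $\pi_j(a)=\pi_i(b)$. A \emph{filling} chooses one label from each table so that every chosen row label agrees with every chosen column label.
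\end{definition}

Let $S$ be a set of labels of one table. A label $a\in S$ \emph{collides in $S$ at $e$} if $\pi_e(a)=\pi_e(b)$ for some $b\in S\setminus\{a\}$. Otherwise it is \emph{isolated in $S$ at $e$}. Let $\coll_e(S)$ be the number of labels that collide in $S$ at $e$.

\begin{definition}
A grid is \emph{$(T,\eta)$-isolating} if for every table $u$ and every $S\subseteq\cA_u$ with $|S|\le T$,
\[
\sum_{e\in[\Delta]}\coll_e(S)\le\eta\Delta|S|.
\]
\end{definition}

The main result of this section is the following. Note that the order of the grid does not depend on $T$.

\begin{theorem}\label{thm:grid}
Fix a rational $0<\eta<1$ and let $B=\lceil2^{17}/\eta^2\rceil$. There is a randomized algorithm that, given $k,T,n$, runs in time $f(k,T)n^{O(1)}$ and outputs a grid of order $\Delta=Bk$ with at most $f(k,T)n^2$ labels. It also outputs a \emph{name} $\nu(a)\in[n]$ for every label $a$ of $r_1,\dots,r_k$. The following hold.
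\begin{enumerate}
\item[(a)] With probability at least $0.99$, the grid is $(T,\eta)$-isolating.
\item[(b)] For every fixed $x\in[n]^k$, with probability at least $0.99$ there is a filling in which the label of $r_i$ has name $x_i$ for all $i\in[k]$.
\end{enumerate}
\end{theorem}

\subsection{The construction}

Set
\[
\rho=\frac{2k}{\Delta}=\frac2B,\qquad \beta=\frac\eta2,\qquad \delta=\frac\rho8,\qquad s=16BT.
\]
Then $\rho\le2^{-14}\beta^2$ and $2\delta\Delta=k/2$.

Let $Q_0>\max(ks,\Delta)$ be sufficiently large in terms of $k$ and $T$. The estimates below are explicit, so $Q_0$ is computable. Let $Q$ be the least prime that is at least $\max(Q_0,n^{1/(ks^2)})$, and put $R=Q^{ks^2}$. By Bertrand's postulate, $n\le R\le f(k,T)n$.

Let $\cP$ be the space of polynomials in $\F_Q[X,Y]$ of degree less than $ks$ in each variable. The \emph{$i$-th row} of $F\in\cP$ is $F\bmod(X-i)^s$, and its \emph{$j$-th column} is $F\bmod(Y-j)^s$. The space $\cR_i$ of possible $i$-th rows is identified with the $s$-tuples of polynomials in $Y$ of degree less than $ks$, by expanding in powers of $X-i$. Thus $|\cR_i|=R$ and $|\cP|=R^k$. By the Chinese remainder theorem, any $k$ rows can be prescribed arbitrarily, and they determine $F$. The same holds for columns.

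The \emph{candidate labels} of $r_i$ are the pairs of $i$-th rows, and those of $c_j$ are the pairs of $j$-th columns. Both are mapped to
\[
E_{ij}=\Bigl(\F_Q[X,Y]\big/\bigl((X-i)^s,(Y-j)^s\bigr)\Bigr)^2
\]
by reduction. So the rows and columns of any pair $(F_0,F_1)\in\cP^2$ agree everywhere. For $i\in[k]$, fix a surjection $\cR_i\to[n]$, and let the name of a candidate label of $r_i$ be the image of its first component.

Finally, let $\theta$ be the power of two with $R^{-\delta}\le\theta<2R^{-\delta}$. For every table $u$, put each candidate label in $\cA_u$ independently with probability $\theta$. There are $2\Delta R^2$ candidate labels in total, so the size and time bounds hold.

\subsection{Tangled sets have small dimension}

Fix a table. Its candidate labels form the space $V$ of Lemma~\ref{lem:design} with $h=2s$. Since $T\le s/2$, every subspace $U\subseteq V$ of dimension at most $T$ satisfies
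\begin{equation}\label{eq:design}
\E_{e\in[\Delta]}\dim(U\cap\ker\pi_e)\le\rho\dim U.
\end{equation}
For a nonempty $S\subseteq V$, let $U_S$ be the span of the differences of its members, and write $\dim S=\dim U_S$.

\begin{definition}
A set $S\subseteq V$ with $1\le|S|\le T$ is \emph{$\alpha$-tangled} if each of its members collides in $S$ at no fewer than $\alpha\Delta$ positions.
\end{definition}

If $S$ is $\alpha$-tangled, then $U_S\cap\ker\pi_e\ne0$ for at least $\alpha\Delta$ positions $e$. So~\eqref{eq:design} gives
\begin{equation}\label{eq:lower}
|S|>\dim S\ge\alpha/\rho.
\end{equation}
The next claim turns a lower bound on the size of tangled sets into an upper bound on their dimension.

\begin{claim}\label{cl:merge}
Let $0<\alpha\le1$ and $t>1$. Suppose that every $(\alpha/2)$-tangled set has size at least $t$, and that $r=\lceil(4/\alpha)\ln t\rceil$ satisfies $r\rho\le1/2$. Then every $\alpha$-tangled set $S$ has $\dim S\le4|S|/t$.
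\end{claim}

\begin{proof}
Choose $e_1,\dots,e_r\in[\Delta]$ independently and uniformly. Put $W_0=0$ and
\[
W_i=W_{i-1}+(U_S\cap\ker\pi_{e_i}).
\]
At time $i$, partition $S$ into classes according to the cosets of $W_i$. Call a class \emph{small} if its size is less than $t$, and let $m_i$ be the number of small classes.

Let $A$ be a small class at time $i-1$. It is not $(\alpha/2)$-tangled, so some $a\in A$ collides in $A$ at fewer than $\alpha\Delta/2$ positions. But $a$ collides in $S$ at no fewer than $\alpha\Delta$ positions. Hence, with probability at least $\alpha/2$ over $e_i$, there is $b\in S\setminus A$ with $a-b\in\ker\pi_{e_i}$. In that case $A$ merges with another class at time $i$.

A small class that merges either becomes part of a large class, or shares a new small class with at least one other old small class. So $m_i$ is at most $m_{i-1}$ minus half the number of small classes that merge. It follows that $\E m_i\le(1-\alpha/4)\E m_{i-1}$, and therefore $\E m_r\le|S|e^{-\alpha r/4}\le|S|/t$. There are never more than $|S|/t$ large classes.

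The quotient $U_S/W_r$ is spanned by differences of class representatives, so $\dim S$ is at most $\dim W_r$ plus the number of classes. By~\eqref{eq:design}, $\E\dim W_r\le r\rho\dim S$. Taking expectations gives
\[
\dim S\le\tfrac12\dim S+2|S|/t.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dimension}
Every $\beta$-tangled set $S$ satisfies $\dim S+1\le256(\rho/\beta)^2|S|$.
\end{lemma}

\begin{proof}
Put $w=\beta/\rho\ge2^{14}$. We apply Claim~\ref{cl:merge} twice. Both times $r\le(8/\beta)\ln w+1$, so that $r\rho\le8(\ln w)/w+\rho\le1/2$.

By~\eqref{eq:lower}, every $(\beta/4)$-tangled set has size at least $w/4$. Apply the claim with $\alpha=\beta/2$ and $t=w/4$. Together with~\eqref{eq:lower}, it shows that every $(\beta/2)$-tangled set $S'$ satisfies
\[
w/2\le\dim S'\le16|S'|/w.
\]
Hence $|S'|\ge w^2/32$.

Now apply the claim with $\alpha=\beta$ and $t=w^2/32$. It gives $\dim S\le128|S|/w^2$. Since $\dim S\ge1$, the lemma follows.
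\end{proof}

\subsection{Proof of Theorem~\ref{thm:grid}}

\noindent\textbf{Isolation.} We first show that a grid which is not isolating contains a tangled set. Suppose that $S\subseteq\cA_u$, $|S|\le T$ and $\sum_e\coll_e(S)>\eta\Delta|S|$. Put
\[
L(S)=\sum_{e\in[\Delta]}\bigl(|S|-|\pi_e(S)|\bigr).
\]
A fiber of size $v\ge2$ contributes $v$ to $\coll_e(S)$ and $v-1\ge v/2$ to $L(S)$. Thus $L(S)>\beta\Delta|S|$. Take an inclusion-minimal $S'\subseteq S$ with $L(S')>\beta\Delta|S'|$; it is nonempty. For $a\in S'$, the number of positions at which $a$ collides in $S'$ equals $L(S')-L(S'\setminus\{a\})$. By minimality this exceeds $\beta\Delta$. So $S'$ is $\beta$-tangled.

Next we count the $\beta$-tangled sets of size $t\le T$ among the candidate labels of one table. Put $\lambda=256(\rho/\beta)^2$. By Lemma~\ref{lem:dimension}, such a set lies in the affine span of at most $\min(t,\lambda t)$ points of $V$. That span has at most $Q^t$ points, and $|V|=R^2$. So the number of these sets is at most $tR^{2\lambda t}Q^{t^2}$.

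Since $\rho\le2^{-14}\beta^2$, we have $2\lambda\le\rho/32=\delta/4$. Also $\delta ks^2/4=ksT\ge t$, so $Q^{t^2}\le R^{\delta t/4}$. Each set lies in $\cA_u$ with probability $\theta^t\le2^tR^{-\delta t}$. Therefore the probability that some table contains a $\beta$-tangled set is at most
\[
2\Delta\sum_{t=1}^T t\,2^tR^{-\delta t/2}.
\]
This is at most $0.01$ when $Q_0$ is large enough, which proves (a).

\medskip
\noindent\textbf{Existence of a filling.} Given $x$, fix $F_0\in\cP$ whose first $k$ rows have names $x_1,\dots,x_k$. Let $J$ be the number of $F_1\in\cP$ for which all $2\Delta$ labels of $(F_0,F_1)$ are kept. It suffices to show that $J>0$ with probability at least $0.99$.

For $G\in\cP$, let $a(G)$ be the total number of zero rows and zero columns of $G$. The pairs $(F_0,F_1)$ and $(F_0,F_1')$ have the same label in exactly $a(F_1-F_1')$ tables. Hence
\[
\frac{\E J^2}{(\E J)^2}=\E_{G\in\cP}\,\theta^{-a(G)}.
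\]
For $G\ne0$, let $j$ be the larger of its number of zero rows and its number of zero columns. Then $j<k$ and $a(G)\le2j$. Any $j\le k$ specified rows, or columns, of a uniform $G$ vanish with probability $R^{-j}$. Using $\theta^{-1}\le R^\delta$, $2\delta\le1/2$ and $2\delta\Delta=k/2$, we get
\begin{align*}
\frac{\E J^2}{(\E J)^2}
&\le1+2\sum_{j=1}^{k-1}\binom\Delta jR^{-j+2\delta j}+R^{-k+2\delta\Delta}\\
&\le1+2\bigl((1+R^{-1/2})^\Delta-1\bigr)+R^{-k/2}.
\end{align*}
This is at most $1.01$ when $Q_0$ is large enough. By Cauchy--Schwarz, $\Pr[J>0]\ge(\E J)^2/\E J^2\ge0.99$, which proves (b).\qed

\section{Creating a Gap with Linear Parameter Blow-up}\label{sec:linear}

\begin{theorem}\label{thm:linear}
Fix $\K$ and a rational $0<\eps<1$. Let $\gamma=3-\eps$ if $\K$ is $\F_2$ or $\Z$, and let $\gamma=2-\eps$ otherwise. There are randomized FPT reductions from $\LS_\K$ to the homogeneous problem with gap $2-\eps$ and to the inhomogeneous problem with gap $\gamma$. On $k$ lists of size $n$, they produce instances of length at most $f(k)n^2$ with parameter $K=2Bk$, where $B=O(\eps^{-2})$ depends only on $\eps$.
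\end{theorem}

\subsection{The module of a grid}

Consider an instance of $\LS_\K$ and a grid with names as in Theorem~\ref{thm:grid}. Let
\[
\Omega=\{(u,a):u\text{ is a table},\ a\in\cA_u\}.
\]
For $z\in\K^\Omega$, write $z_u\in\K^{\cA_u}$ for its restriction to table $u$. Define $C\subseteq\K^\Omega$ by the conditions
\begin{align}
\sum_{a:\,\pi_j(a)=\xi}z_{r_i}(a)&=\sum_{b:\,\pi_i(b)=\xi}z_{c_j}(b)
&&\text{for all }i,j\in[\Delta]\text{ and }\xi\in E_{ij},\label{eq:cells}\\
\sum_{i\in[k]}\ \sum_{a\in\cA_{r_i}}z_{r_i}(a)\,v_{i,\nu(a)}&\in\Lambda.\label{eq:sum}
\end{align}
Only values $\xi$ taken by some label give nontrivial equations. So a basis of $C$ can be computed in time polynomial in $|\Omega|$, $\Delta$ and the input size.

Summing~\eqref{eq:cells} over $\xi$ shows that all tables of a vector $z\in C$ have the same coordinate sum. We denote it by $\tau(z)$.

\begin{lemma}\label{lem:spread}
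Suppose that the grid is $(T,\eta)$-isolating with $\eta<1/2$. Let $z\in C$ be nonzero with $\|z\|_0\le T$. Then one of the following holds.
\begin{enumerate}
\item[(i)] The vector $z$ is $\tau(z)\ne0$ times the indicator vector of a filling. If $x_1,\dots,x_k$ are the names in this filling, then $\tau(z)\sum_iv_{i,x_i}\in\Lambda$.
\item[(ii)] At least $(1-2\eta)\Delta$ rows $u$, and at least $(1-2\eta)\Delta$ columns $u$, have $\|z_u\|_0\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that every table has at most one nonzero entry. Some table has exactly one, so $\tau(z)\ne0$. Then every table has exactly one nonzero entry, equal to $\tau(z)$. By~\eqref{eq:cells} the corresponding labels form a filling, and~\eqref{eq:sum} gives (i).

Otherwise some table has a support $S$ with $|S|\ge2$. Say it is the row $r_i$; the case of a column is symmetric. By isolation, at most $2\eta\Delta$ positions $j$ have $\coll_j(S)\ge|S|/2$. At every other $j$, more than $|S|/2\ge1$ labels are isolated. The left side of~\eqref{eq:cells} is then nonzero for at least two values $\xi$, so $\|z_{c_j}\|_0\ge2$. This proves (ii) for columns. The same argument, started from one of these columns, proves it for rows.
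\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Put $\eta=\eps/7$, and let $B$ and $\Delta=Bk$ be as in Theorem~\ref{thm:grid}. Put $K=2\Delta$ and $T=3K$. Sample the grid and compute $C$.

The homogeneous instance is $(C,K)$. The inhomogeneous instance has parameter $K$ and coset $\{z\in C:\tau(z)=1\}$. A representative of this coset and a basis of $C\cap\ker\tau$ are found in polynomial time. If the module is zero or the coset is empty, we decide the instance directly and output a trivial one with the same answer.

\medskip
\noindent\textbf{(YES Case)} Let $x$ be a solution. With probability at least $0.99$ there is a filling with names $x$. Its indicator vector $z$ lies in $C$, and it satisfies $\tau(z)=1$ and $\wt(z)=K$.

\medskip
\noindent\textbf{(NO Case)} With probability at least $0.99$ the grid is $(T,\eta)$-isolating; assume that it is. Let $z\in C$ be nonzero. If $\|z\|_0>T$, then $\wt(z)>3K$. Otherwise Lemma~\ref{lem:spread} applies.

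In case (i), the element $\tau(z)$ is not a unit of $\K$, since the names would otherwise form a solution. Hence $\K=\Z$ and $|\tau(z)|\ge2$. Then $\wt(z)\ge2K$, and $z$ does not lie in the coset.

In case (ii), we have $\wt(z)\ge2(1-2\eta)K>(2-\eps)K$. Suppose in addition that $\tau(z)=1$ and that $\K$ is $\F_2$ or $\Z$. Over $\F_2$ each $\|z_u\|_0$ is odd, and over $\Z$ each $\|z_u\|_1$ is odd. So a table with at least two nonzero entries has $\wt(z_u)\ge3$. Thus $\wt(z)\ge3(1-2\eta)K>(3-\eps)K$.
\end{proof}

\section{Creating Every Gap with Quadratic Parameter Blow-up}\label{sec:square}

\begin{theorem}\label{thm:square}
There is an absolute constant $B$ such that the following holds for every $\K$ and every computable $g:\mathbb N\to\mathbb N$. There are randomized FPT reductions from $\LS_\K$ with $\Lambda=0$ to the homogeneous and the inhomogeneous problem with gap $g(K)$. On $k$ lists of size $n$, they produce instances of length at most $f(k)n^4$ with parameter $K=4B^2k^2$.
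\end{theorem}

\begin{proof}
Put $\eta=1/7$, and let $B$ and $\Delta=Bk$ be as in Theorem~\ref{thm:grid}. Put $K=4\Delta^2$ and $T=g(K)K$. Sample the grid, and let $C\subseteq\K^\Omega$ be as in Section~\ref{sec:linear}.

For a matrix $Z\in\K^{\Omega\times\Omega}$ and $(u,a)\in\Omega$, call the vector $Z^{u,a}=Z[(u,a),\cdot\,]\in\K^\Omega$ a \emph{slice}. Let $C'$ be the module of all $Z$ such that
\begin{enumerate}
\item[(S1)] $Z$ is symmetric and every slice lies in $C$;
\item[(S2)] $Z[(r_i,a),(c_j,b)]=0$ whenever $a$ and $b$ do not agree.
\end{enumerate}
The homogeneous instance is $(C',K)$. The inhomogeneous instance has parameter $K$ and coset $\{Z\in C':\sum_a\tau(Z^{r_1,a})=1\}$. Degenerate cases are handled as before.

\medskip
\noindent\textbf{(YES Case)} With probability at least $0.99$, the module $C$ contains the indicator vector $z$ of a filling. Then $zz^{\mathsf T}$ lies in $C'$ and in the coset. It is a $0/1$ matrix with $(2\Delta)^2=K$ ones.

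\medskip
\noindent\textbf{(NO Case)} With probability at least $0.99$ the grid is $(T,\eta)$-isolating; assume that it is. Suppose for contradiction that some nonzero $Z\in C'$ has $\|Z\|_0\le T$.

Since $\Lambda=0$ and $\K$ has no zero divisors, case (i) of Lemma~\ref{lem:spread} would give a solution. So every nonzero slice satisfies case (ii).

For each table $u$, let $S_u=\{a\in\cA_u:Z^{u,a}\ne0\}$. Then $|S_u|\le T$. By the symmetry of $Z$, the support of any slice within table $u$ is contained in $S_u$. Rows and columns play the same role in what follows, so we may assume that
\[
\sigma:=\sum_i|S_{r_i}|\ \ge\ \sum_j|S_{c_j}|.
\]
In particular $\sigma>0$.

Consider the $\Delta\sigma$ triples $(i,j,a)$ with $i,j\in[\Delta]$ and $a\in S_{r_i}$. Call a triple \emph{good} if $a$ is isolated in $S_{r_i}$ at $j$ and the slice $Z^{r_i,a}$ has at least two nonzero entries in table $c_j$. By isolation, the first condition fails for at most $\eta\Delta\sigma$ triples. By case (ii), the second fails for at most $2\eta\Delta\sigma$. So at least $(1-3\eta)\Delta\sigma$ triples are good.

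A good triple gives two labels $b,b'\in S_{c_j}$. By (S2) they satisfy $\pi_i(b)=\pi_i(b')=\pi_j(a)$, so both collide in $S_{c_j}$ at $i$. For fixed $i$ and $j$, distinct good triples have distinct values $\pi_j(a)$, and hence give disjoint pairs. Applying isolation to the sets $S_{c_j}$, we obtain
\[
2(1-3\eta)\Delta\sigma\ \le\ \sum_{j}\sum_{i}\coll_i(S_{c_j})\ \le\ \eta\Delta\sum_j|S_{c_j}|\ \le\ \eta\Delta\sigma.
\]
This is false for $\eta=1/7$. Hence every nonzero $Z\in C'$ has $\wt(Z)\ge\|Z\|_0>g(K)K$.
\end{proof}

\section{Consequences for Running Time}\label{sec:consequences}

The reduction in the other direction is a routine use of color-coding~\cite{AYZ95}.

\begin{lemma}\label{lem:back}
If $\LS_\K$ has sublinear exponent, then so do the exact homogeneous and inhomogeneous problems over $\K$.
\end{lemma}

\begin{proof}
Let $(C,y,k)$ be an instance, with $y=0$ in the homogeneous case. Enumerate all sequences $(\alpha_1,\dots,\alpha_r)$ of nonzero elements of $\K$ with $\wt(\alpha_1,\dots,\alpha_r)\le k$, requiring $r\ge1$ in the homogeneous case. There are at most $f(k)$ of them, and $r\le k$.

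For each sequence, color the $N$ coordinates randomly with $r$ colors. Let list $i$ consist of $\alpha_i$ times the unit vectors of color $i$, and discard the trial if a list is empty. Add the list $(-y)$, pad with lists $(0)$ to obtain $k+1$ lists, and repeat entries to equalize their sizes. Set $\Lambda=C$.

A solution of this instance gives $z\in y+C$ with $\wt(z)\le k$, and $z\ne0$ if $r\ge1$. Conversely, any such $z$ is captured with probability at least $k^{-k}$ when the sequence lists its nonzero entries. Repeat each trial $O(k^k)$ times, and amplify the success probability of the assumed algorithm accordingly.
\end{proof}

\begin{corollary}\label{cor:equiv}
In each of the following families, either every problem has sublinear exponent or none does.
\begin{enumerate}
\item For a fixed finite field $\F_q$: $\LS_{\F_q}$, MDP with any constant gap $1\le\gamma<2$, and NCP with any constant gap $1\le\gamma<2$. For $q=2$, the gap of NCP may be any $1\le\gamma<3$.
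\item $\LS_\Z$, SVP with any constant gap $1\le\gamma<2$, and CVP with any constant gap $1\le\gamma<3$, for all rational $p\ge1$. Here gaps are measured in $\|\cdot\|_p^p$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\LS_\K$ has sublinear exponent, then Lemma~\ref{lem:back} gives sublinear exponent for the exact problems, and hence for the gap problems.

Conversely, suppose that one of the listed gap problems is solved in time $f(K)|I'|^{h(K)}$ with $h(K)=o(K)$. Apply Theorem~\ref{thm:linear} with $\eps$ small enough. It gives $K=2Bk$ and $|I'|\le f(k)|I|^{c}$, for constants $B$ and $c$. The resulting algorithm for $\LS_\K$ has exponent $O(1)+c\,h(2Bk)=o(k)$.
\end{proof}

The same calculation with Theorem~\ref{thm:square} gives the following.

\begin{corollary}
Let $g$ be computable. Unless $\LS_{\F_q}$ has sublinear exponent, MDP and NCP over $\F_q$ with gap $g(K)$ cannot be solved in time $f(K)|I|^{o(\sqrt K)}$. Unless $k$-SUM has sublinear exponent, the same holds for SVP and CVP for every rational $p\ge1$.
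\end{corollary}

We close by relating these hypotheses to two others. First, splitting $m$ numbers into $k$ blocks reduces Subset Sum to $(k+1)$-SUM with lists of size $2^{\lceil m/k\rceil}$. So $k$-SUM does not have sublinear exponent unless Subset Sum is solvable in time $2^{\alpha m}$, times a polynomial in the input size, for every $\alpha>0$.

Second, there is a standard reduction from multicolored $k$-Clique to $\LS_\K$ with $\Lambda=0$ and $k+\binom k2$ lists (compare~\cite{ALW14}). Use one list of vertices for each color and one list of edges for each pair of colors. For each ordered pair $(i,j)$ of distinct colors, use a block of coordinates. In that block, a vertex of color $i$ writes its unit vector, and an edge between colors $i$ and $j$ writes the negated unit vector of its endpoint of color $i$. The chosen vectors sum to zero exactly when they describe a clique.

Thus, if $k$-Clique does not have sublinear exponent, Theorem~\ref{thm:linear} rules out exponent $o(\sqrt K)$ for the gaps it covers, and Theorem~\ref{thm:square} rules out exponent $o(K^{1/4})$ for every computable gap.

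\section{Conclusion and Open Questions}\label{sec:open}

We have shown that approximating Even Set within any factor below $2$ requires the same exponent as solving it exactly, up to a constant factor, and likewise for the related coding and lattice problems.

The most immediate question is whether every constant gap can be created with linear blow-up. Our first construction does not reach beyond $2$: if two fillings select the same vectors from the lists, their difference lies in $C$ and has weight at most $2K$, whether or not a solution exists. Theorem~\ref{thm:square} tells such fillings apart by using all pairs of tables, and we do not know how to do this with linearly many.

The only randomness in our two reductions is the choice of the sets $\cA_u$. An explicit isolating grid of order $O(k)$ with $f(k,T)n^{O(1)}$ labels, having a filling for every $x\in[n]^k$, would make both deterministic.

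Finally, it remains open whether $k$-Clique reduces to Even Set with parameter $O(k)$. By Theorem~\ref{thm:linear}, such a reduction for the exact problem would immediately give one for every factor below $2$.

\end{document}
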